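\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\cH{\mathcal H}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\F{\mathbb F}
\def\Fb{\overline{\mathbb F}}
\def\K{\mathbb{F}_{q^{2n}}}

\title{A short proof of the maximality of the Beelen--Montanucci curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we give a short proof that the Beelen--Montanucci curve $\cX_n$ is $\K$-maximal for every prime power $q$ and every odd $n\ge 3$. A three-term recursion shows that $x^{q^n+1}-y^{q^n+1}$ is a polynomial in $z^{q^n+1}$, where $x,y,z$ are the usual coordinates of $\cX_n$. Maximality then follows from a criterion of Korchm\'aros and Torres, which we prove by taking the degree of one divisor. The argument needs neither the genus of $\cX_n$, nor a list of splitting places, nor the Hasse--Weil bound. Further, it leads to a short determination of the full automorphism group of $\cX_n$.
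\end{abstract}

\section{Introduction}

Let $r$ be a prime power and let $\cY$ be a curve of genus $g$ over $\F_{r^2}$. Curves are always projective, non-singular and absolutely irreducible, and affine equations stand for the corresponding non-singular model. One says that $\cY$ is $\F_{r^2}$-maximal if it has $r^2+1+2gr$ rational points, which is the largest number that the Hasse--Weil bound allows.

The basic example is the Hermitian curve
$$\cH_q:\ Y^{q+1}=X^{q+1}-1$$
over $\F_{q^2}$, a non-singular plane curve of genus $q(q-1)/2$. The first maximal curves known not to be covered by the Hermitian curve over the same field were found by Giulietti and Korchm\'aros \cite{GK} over $\F_{q^6}$. Their construction has been extended to $\K$, with $n\ge3$ odd, in two ways. One is due to Garcia, G\"uneri and Stichtenoth \cite{GGS}. The other, due to Beelen and Montanucci \cite{BM}, is the curve
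\begin{equation}\label{xn}
\cX_n:\begin{cases} Z^{m}=Y\,\dfrac{X^{q^2}-X}{X^{q+1}-1}\\[1ex] Y^{q+1}=X^{q+1}-1\end{cases},
\qquad m:=\frac{q^n+1}{q+1}.
\end{equation}
The main theorem of their paper, \cite[Theorem 3.9]{BM}, states that $\cX_n$ is $\K$-maximal.

We know of two proofs of this theorem. Both compute the genus and then exhibit the required number of rational places. The original proof first shows that two subfields are maximal, parametrizes their splitting places, and follows these through an Artin--Schreier extension by means of a combinatorial polynomial identity. Recently Ma and Wang \cite[Section 2]{MW} found a considerably shorter count, which also produces maximal curves for even $n$. They change to a model of $\cX_n$ that is a Kummer cover of the line of degree $q^n+1$, and find its genus and the rational places above its branch points. They then attach a set of splitting places to each of the $q^2$ elements of trace zero in $PGL(2,q)$, show that these sets are disjoint, and conclude with the Hasse--Weil bound.

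For $n=3$ no such count is needed. Korchm\'aros and Torres \cite{KT} showed that a curve of degree $r+1$ on a non-degenerate Hermitian variety over $\F_{r^2}$ is maximal, and maximality was obtained in \cite{GK} by placing the curve on a Hermitian surface. In a related spirit, Duursma \cite{D} treated the curves of \cite{GGS} by showing directly that all their Frobenius eigenvalues equal $-q^n$.

In the following we show that the method of \cite{GK} applies to $\cX_n$ for every odd $n$, in the coordinates of Equation \eqref{xn}. The new ingredient, to our knowledge, is the equation
$$x^{q^n+1}-y^{q^n+1}=h(z^{q^n+1}),$$
where $h$ is a polynomial over the prime field. It is derived in a few lines in Section \ref{sec:curves}. In Section \ref{sec:max} we prove the Korchm\'aros--Torres criterion in the form that we need and deduce the theorem. These two sections are the whole proof. They use nothing beyond valuations and the degrees of principal and canonical divisors, and the value of the genus never enters. Finally, in Section \ref{sec:aut} we recover the genus and the full automorphism group of $\cX_n$ from the same formulas.

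\section{A Hermitian equation for the curves $\cX_n$}\label{sec:curves}

From now on $q$ is a power of a prime $p$ and $n\ge3$ is odd. Points, divisors and Riemann--Roch spaces are taken over an algebraic closure $\Fb$ of $\F_p$. We have
\begin{equation}\label{eq:d}
m=1+d(q^2-q),\quad\text{where}\quad d:=\frac{q^{n-1}-1}{q^2-1}\in\mathbb Z.
\end{equation}
The coordinate functions of $\cX_n$ satisfy $x^{q+1}-y^{q+1}=1$ and $z^m=u$, where $u:=(x^{q^2}-x)/y^q$. Subtracting the first equation from its $q$-th power gives $x^q(x^{q^2}-x)=y^q(y^{q^2}-y)$. Hence
\begin{equation}\label{eq:frob}
x^{q^2}=x+uy^q\quad\text{and}\quad y^{q^2}=y+ux^q,
\end{equation}
and consequently
\begin{equation}\label{eq:det}
u=xy^{q^2}-yx^{q^2}.
\end{equation}
The last formula is also used in \cite{MW}. We first record the poles of $x$, $y$ and $z$.

\begin{lemma}\label{lem:poles}
The extension $\Fb(x,y,z)/\Fb(x,y)$ has degree $m$, and the $q+1$ points at infinity of $\cH_q$ are totally ramified in it. If $E:=R_1+\cdots+R_{q+1}$ is the sum of the points of $\cX_n$ above them, then
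$$(x)_\infty=(y)_\infty=mE\quad\text{and}\quad (z)_\infty=(q^2-q)E.$$
\end{lemma}

\begin{proof}
On $\cH_q$ the poles of $x$ and of $y$ are the $q+1$ points $(1:\alpha_i:0)$ with $\alpha_i^{q+1}=1$, and they are simple. By its definition $u$ has a pole of order $q^2-q$ at each of these points, and by Equation \eqref{eq:det} it has no other poles. If $R$ lies above one of them with ramification index $e$, then $m\,v_R(z)=-e(q^2-q)$. Since $e\le m$, and $m$ is coprime to $q^2-q$ by Equation \eqref{eq:d}, we get $e=m$. All assertions follow.
\end{proof}

In particular, Equation \eqref{xn} does define an absolutely irreducible curve. The next proposition is the key step.

\begin{proposition}\label{prop:identity}
There is a polynomial $h\in\F_p[T]$ of degree at most $d$ such that
\begin{equation}\label{eq:herm}
x^{q^n+1}-y^{q^n+1}=h(z^{q^n+1}).
\end{equation}
\end{proposition}

\begin{proof}
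For $k\ge0$ define
$$w_k:=\begin{cases} x\,x^{q^k}-y\,y^{q^k}&\text{if $k$ is odd,}\\ x\,y^{q^k}-y\,x^{q^k}&\text{if $k$ is even.}\end{cases}$$
By Equation \eqref{eq:frob} we have $x^{q^{k+2}}=x^{q^k}+u^{q^k}y^{q^{k+1}}$ and $y^{q^{k+2}}=y^{q^k}+u^{q^k}x^{q^{k+1}}$. Therefore
$$w_0=0,\qquad w_1=1,\qquad w_{k+2}=w_k+u^{q^k}w_{k+1}.$$
Since $q^k\equiv(-1)^k \pmod{q+1}$, induction gives $w_k\in\F_p[u^{q+1}]$ for odd $k$ and $w_k\in u\,\F_p[u^{q+1}]$ for even $k$. As $n$ is odd and $u^{q+1}=z^{q^n+1}$, the case $k=n$ is Equation \eqref{eq:herm}. Comparing the pole orders of its two sides at $R_1$ yields $(q^2-q)\deg h\le m$, that is, $\deg h\le d$.
\end{proof}

\begin{remark}
For $n=3$ the recursion gives $h=1+T$, so that Equation \eqref{eq:herm} defines a Hermitian surface, as in \cite{GK}. For $n=5$ it gives $h=1+T+T^{q^2-q+1}+T^{q^2}+T^{q^2+1}$.
\end{remark}

\section{$\cX_n$ is maximal over $\K$ for all odd $n\ge3$}\label{sec:max}

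In this section we pass from Equation \eqref{eq:herm} to maximality. The following criterion is due to Korchm\'aros and Torres; see \cite[Section 4]{KT} and \cite[Theorem 10.31]{HKT}. We include a complete proof. Its first half is their description of the tangent hyperplane sections, and its second half is a degree count in the manner of St\"ohr and Voloch \cite{SV}, for which a first derivative suffices.

\begin{proposition}\label{prop:criterion}
Let $r>1$ be a power of $p$, let $\cY$ be a curve of genus $g$ over $\F_{r^2}$, and let $f_0,\dots,f_s\in\F_{r^2}(\cY)$ be linearly independent over $\Fb$. Suppose that the divisor $D:=-\sum_P \min_i v_P(f_i)\,P$ has degree $r+1$ and that
$$c_0f_0^{r+1}+\cdots+c_sf_s^{r+1}=0\quad\text{with}\quad c_0,\dots,c_s\in\F_r\setminus\{0\}.$$
Then $\cY$ is $\F_{r^2}$-maximal. Moreover, $(r+1)P\sim D$ for every $P\in\cY(\F_{r^2})$.
\end{proposition}

\begin{proof}
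Write $f:=(f_0,\dots,f_s)$ and $\langle a,b\rangle:=\sum_i c_ia_i^rb_i$, so that $\langle f,f\rangle=0$. Let $P$ be any point of $\cY$, and let $t$ be a local parameter at $P$, chosen in $\F_{r^2}(\cY)$ if $P$ is rational. With $e:=v_P(D)$ we can expand
$$F:=t^ef=a+bt+\cdots,\qquad a,b\in\Fb^{\,s+1},\quad a\ne0.$$
Put $F':=dF/dt$. Since $\langle F,F\rangle=0$ and $F-a\equiv tF' \pmod{t^2}$, we have
\begin{equation}\label{eq:local}
\langle a,F\rangle=-\langle F-a,F\rangle\equiv-t^r\langle F',F\rangle \pmod{t^{2r}}.
\end{equation}
In particular $\langle a,a\rangle=\langle a,b\rangle=0$. By linear independence the function $\langle a,f\rangle$ is not zero. Hence the hyperplane $\langle a,\cdot\,\rangle=0$ pulls back under the morphism $(f_0:\dots:f_s)$ to an effective divisor $D_P\sim D$ of degree $r+1$. Its multiplicity at $P$ is $v_P(\langle a,F\rangle)$, which is at least $r$ by Equation \eqref{eq:local}. We locate the remaining point of $D_P$.
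\begin{enumerate}
\item If $P$ is not rational, its image $\Phi(P)$ under the $\F_{r^2}$-Frobenius map differs from $P$. The morphism sends $\Phi(P)$ to $(a_0^{r^2}:\dots:a_s^{r^2})$, which lies on the hyperplane because $\sum_i c_ia_i^ra_i^{r^2}=\langle a,a\rangle^r=0$. Hence $D_P=rP+\Phi(P)$.
\item If $P$ is rational, then $a$ and $b$ have entries in $\F_{r^2}$, so the constant term of $\langle F',F\rangle$ is $\langle b,a\rangle=\langle a,b\rangle^r=0$. Hence $D_P=(r+1)P$.
\end{enumerate}
Since $r+1<2r$, Equation \eqref{eq:local} now shows that $v_P(\langle F',F\rangle)$ equals $1$ if $P$ is rational and $0$ otherwise.

Fix a separating function $\tau$ on $\cY$ and put $W:=\langle df/d\tau,f\rangle$. From $F'=t^e(d\tau/dt)\,df/d\tau+et^{e-1}f$ and $\langle f,f\rangle=0$ we get
$$\langle F',F\rangle=t^{e(r+1)}\,(d\tau/dt)^r\,W.$$
Thus $W\neq0$, and taking the valuation at each $P$ gives
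$$\sum_{P\in\cY(\F_{r^2})}P=(r+1)D+r\,(d\tau)+(W).$$
The right-hand side has degree $(r+1)^2+r(2g-2)=r^2+1+2gr$.
\end{proof}

The theorem of Beelen and Montanucci follows at once.

\begin{theorem}\label{thm:maximal}
For every prime power $q$ and every odd $n\ge3$, the curve $\cX_n$ is $\K$-maximal. Moreover, $(q^n+1)P\sim mE$ for every $P\in\cX_n(\K)$.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:criterion} with $r=q^n$ to the functions $x$, $y$ and those $z^j$ for which $T^j$ occurs in $h$. Here $0\le j\le d<m$. These functions are linearly independent over $\Fb$, because $1,x,y$ are, and $z$ has degree $m$ over $\Fb(x,y)$. By Lemma \ref{lem:poles} and Equation \eqref{eq:d} they all lie in $L(mE)$. Since $x$ and $y$ have pole divisor $mE$ and no common zero, $D=mE$, and this divisor has degree $m(q+1)=q^n+1$. The required relation is Equation \eqref{eq:herm}.
\end{proof}

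\section{The genus and the full automorphism group of $\cX_n$}\label{sec:aut}

The proof of maximality is now complete. In this section we use the formulas above to recover two further results, namely \cite[Proposition 2.1 and Theorem 4.3]{BM}. We call a point of $\cX_n$ affine if it is not one of $R_1,\dots,R_{q+1}$.

\begin{proposition}\label{prop:genus}
The zeros of $u$ on $\cH_q$ are simple, and $z-z(P)$ is a local parameter at every affine point $P$ of $\cX_n$. The genus of $\cX_n$ is $(q-1)(q^{n+1}+q^n-q^2)/2$.
\end{proposition}

\begin{proof}
Differentiating Equation \eqref{eq:frob} gives $dx=-y^q\,du$ and $dy=-x^q\,du$. At an affine point $Q$ of the non-singular curve $\cH_q$ the differentials $dx$ and $dy$ do not both vanish, so $u-u(Q)$ is a local parameter at $Q$. In particular $u$, which has degree $(q+1)(q^2-q)$, has $q^3-q$ simple zeros. In the Kummer extension $z^m=u$ these zeros and the $q+1$ poles of $u$ are totally ramified, and no other point ramifies \cite[Proposition 3.7.3]{Sti}. Hence $v_P(z)=1$ if $z(P)=0$. At any other affine point $z^m-z(P)^m$ is a local parameter, and therefore so is $z-z(P)$. Finally, the Riemann--Hurwitz formula reads
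$$2g(\cX_n)-2=m(q^2-q-2)+(m-1)(q^3+1)=(q^n+1)(q^2-1)-(q^3+1),$$
which gives the stated genus.
\end{proof}

Let $U$ be the unitary group of all $A\in GL(2,q^2)$ that preserve the form $X^{q+1}-Y^{q+1}$. Their determinants are $(q+1)$-th roots of unity, and those of determinant $1$ form the group $SU(2,q)\cong SL(2,q)$. By Equation \eqref{eq:det}, applying $A\in U$ to $(x,y)$ multiplies $u$ by $\det A$. Hence the group
$$G:=\{(A,\xi)\in U\times\Fb^{\,*}:\ \xi^m=\det A\}$$
acts faithfully on $\cX_n$, by $A$ on $(x,y)$ and by $z\mapsto\xi z$. The projection $(A,\xi)\mapsto\xi$ to the group $C_{q^n+1}$ of $(q^n+1)$-th roots of unity has kernel $SU(2,q)$ and the section $\xi\mapsto(\mathrm{diag}(1,\xi^m),\xi)$. Thus $G\cong SL(2,q)\rtimes C_{q^n+1}$.

As in \cite{BM}, we show that there are no further automorphisms by distinguishing the $R_i$ from the affine points. We do this with the linear system $|mE|$, whose dimension was first computed in \cite{MP}. Let $R_i$ lie above $(1:\alpha_i:0)$ and put $\rho_i:=y-\alpha_ix$. Since $\prod_i\rho_i=y^{q+1}-x^{q+1}=-1$, the function $\rho_i$ has no affine zeros. It has a pole of order $m$ at each $R_j$ with $j\ne i$, and so
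\begin{equation}\label{eq:rho}
(\rho_i)=(q^n+1)R_i-mE.
\end{equation}

\begin{lemma}\label{lem:two}
The functions $x,y,1,z,\dots,z^d$ form a basis of $L(mE)$. If $n\ge5$, then a point $P$ of $\cX_n$ is affine if and only if some divisor in $|mE|$ has multiplicity exactly $2$ at $P$.
\end{lemma}

\begin{proof}
As in the proof of Theorem \ref{thm:maximal}, these functions are independent and lie in $L(mE)$. This space is stable under the automorphisms $z\mapsto\xi z$ with $\xi^m=1$, so it is spanned by functions $wz^j$ with $0\neq w\in\Fb(x,y)$ and $0\le j<m$. At a point $Q$ of $\cH_q$, such a function satisfies $m\,v_Q(w)\ge-j\,v_Q(u)>-m$ if $Q$ is affine, and $m\,v_Q(w)\ge j(q^2-q)-m$ if $Q$ is at infinity. If $j=0$, then $w$ is a linear combination of $1,x,y$, because lines cut out a complete linear system on a non-singular plane curve. If $j>0$, then $w$ has no poles, so it is constant and $j\le d$. This proves the first claim.

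Let $n\ge5$, so that $d\ge2$. If $P$ is affine, then $(z-z(P))^2\in L(mE)$ gives a divisor of multiplicity $2$ at $P$, by Proposition \ref{prop:genus}. At $R_i$, the basis $x,z^d,\dots,z,1,\rho_i$ gives the multiplicities
$$0,\qquad 1+j(q^2-q)\quad(0\le j\le d),\qquad q^n+1.$$
These are distinct, so no others occur in $|mE|$, and none of them equals $2$.
\end{proof}

\begin{theorem}
For every prime power $q$ and every odd $n\ge5$, the automorphism group of $\cX_n$ over $\Fb$ is $G\cong SL(2,q)\rtimes C_{q^n+1}$, of order $q(q^2-1)(q^n+1)$.
\end{theorem}

\begin{proof}
Every automorphism of an $\F_{r^2}$-maximal curve of genus at least $2$ is defined over $\F_{r^2}$ \cite[Theorem 3.10]{GSY}. Hence an automorphism $\sigma$ of $\cX_n$ permutes the $\K$-rational points, and by Theorem \ref{thm:maximal} it preserves $|mE|$. By Lemma \ref{lem:two} it permutes the $R_i$, and by Equation \eqref{eq:rho} it permutes the $\rho_i$ up to constant factors. Therefore $\sigma$ acts on $(x,y)$ by a matrix $A\in GL(2,\Fb)$.

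Since $\sigma(x)^{q+1}-\sigma(y)^{q+1}=x^{q+1}-y^{q+1}$ and $y/x$ is transcendental, $A$ preserves the form $X^{q+1}-Y^{q+1}$. This means that $(A^{(q)})^{\top}JA=J$, where $J:=\mathrm{diag}(1,-1)$ and $A^{(q)}$ is obtained by raising the entries of $A$ to the $q$-th power. Raising the entries of this identity to the $q$-th power and transposing gives $(A^{(q)})^{\top}JA^{(q^2)}=J$. Hence $A^{(q^2)}=A$ and $A\in U$. Finally, $\sigma(z)^m=\sigma(u)=(\det A)z^m$, so $\sigma(z)=\xi z$ with $\xi^m=\det A$. Thus $\sigma\in G$.
\end{proof}

\end{document}
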